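\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Dec}[1]{\textsc{$#1$-Decomposition}}

\title{Holyer's decomposition problem\\ for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
For a fixed $r$-uniform hypergraph $H$, the \Dec{H} problem asks whether the edges of an input $r$-uniform hypergraph can be partitioned into copies of $H$. Holyer asked in 1981 for the complexity of this problem on graphs. Dor and Tarsi proved that it is NP-complete if the graph $H$ has a component with at least three edges, and Bry\'s and Lonc gave polynomial-time algorithms for the remaining graphs.

We classify the problem for every uniformity $r\ge3$. Our main result is that \Dec{H} is NP-complete whenever $H$ has a component with at least three edges. For all other $H$ we give a randomized polynomial-time algorithm with one-sided error. In particular, for connected $H$ the problem is in P if $H$ has at most two edges, and it is NP-complete otherwise. The reductions are explicit and use no existence theorem for designs.
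\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\emph{Hypergraphs and decompositions.}
An \emph{$r$-uniform hypergraph}, or \emph{$r$-graph}, is a finite set of $r$-element sets, called \emph{edges}. Its vertices are the elements of its edges, so there are no repeated edges and no isolated vertices. It is \emph{connected} if it is not the union of two nonempty vertex-disjoint $r$-graphs. An \emph{$H$-decomposition} of an $r$-graph $G$ is a partition of $G$ into $r$-graphs isomorphic to $H$. For a fixed nonempty $H$, the \Dec{H} problem asks whether a given $G$ has an $H$-decomposition.

Decompositions are a central topic of design theory. For example, a Steiner system is a decomposition of a complete $r$-graph into smaller complete $r$-graphs. When $G$ is complete and large, the obvious divisibility conditions guarantee an $H$-decomposition. This was proved by Wilson~\cite{Wilson} for graphs, by Keevash~\cite{Keevash} for complete $r$-graphs $H$, and by Glock, K\"uhn, Lo and Osthus~\cite{GKLO} for all $H$. Sufficient conditions for other dense inputs are surveyed in~\cite{GKO}.

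\smallskip
\noindent\emph{Computational complexity.}
Holyer~\cite{Holyer} proved that decomposing a graph into copies of $K_q$ is NP-complete for every $q\ge3$, and raised the question for general $H$. After partial results, among them those of Cohen and Tarsi~\cite{CT}, Dor and Tarsi~\cite{DT} proved NP-completeness for every graph $H$ with a component of at least three edges. Bry\'s and Lonc~\cite{BL} showed that all other graphs give polynomial-time solvable problems. The corresponding classification for partitions of the vertex set is due to Kirkpatrick and Hell~\cite{KH}.

For $r\ge3$, some hard cases follow from the graph theorem, for instance by adding the same $r-2$ vertices to all edges. We are not aware of an earlier hardness theorem for general $H$, even for $r=3$. Among related results, Lonc, Naroski and Rz\k{a}\.zewski~\cite{LNR} proved that recognizing 3-graphs with a tight Euler tour is NP-complete. Gishboliner, Levanzov and Shapira~\cite{GLS} proved that destroying all copies of $H$ by deleting the fewest edges is NP-hard whenever $H$ is not $r$-partite.

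\smallskip
\noindent\emph{The role of small separators.}
A reduction builds its instance from overlapping copies of $H$, and it has to control the unintended copies that the overlaps create. Two copies with a common edge share $r$ vertices. On the other hand, $H$ may have many separators with at most $r$ vertices, of different sizes and crossing one another. Pieces of different gadgets can be recombined along any of them. We do not analyze these separators. Instead, a lexicographic choice gives a part of $H$ that no decomposition can split, and this part confines the copy that contains it.

\smallskip
\noindent\emph{Our results.}
The main theorem extends the theorem of Dor and Tarsi to all uniformities.

\begin{theorem}\label{thm:hard}
Let $r\ge3$ and let $H$ be an $r$-graph with a component of at least three edges. Then \Dec{H} is NP-complete.
\end{theorem}

Unless $\mathrm{NP}=\mathrm{RP}$, there are no other NP-complete cases.

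\begin{theorem}\label{thm:easy}
Let $r\ge2$ and let $H$ be an $r$-graph whose components have at most two edges each. Then \Dec{H} belongs to RP.
\end{theorem}

For connected hypergraphs no randomness is needed.

\begin{theorem}\label{thm:connected}
Let $r\ge2$ and let $H$ be a connected $r$-graph. Then \Dec{H} is polynomial-time solvable if $H$ has at most two edges, and it is NP-complete otherwise.
\end{theorem}

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:anchors} we find the part of $H$ that cannot be split. It divides the connected hypergraphs into two classes, which are shown to be hard in Sections~\ref{sec:nonpendant} and~\ref{sec:wires}. Section~\ref{sec:dichotomy} gives the algorithm and completes the proofs of the three theorems. Two open questions are stated in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For an $r$-graph $F$, we denote its vertex set by $V(F)$ and its number of edges by $|F|$. The \emph{degree} $\deg_F u$ is the number of edges containing $u$. Two distinct vertices are \emph{adjacent} if some edge contains both. Cliques, connected sets of vertices and components of a set of vertices are understood with respect to this adjacency relation. A set $X$ is \emph{complete to} a disjoint set $Y$ if every vertex of $X$ is adjacent to every vertex of $Y$.

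For $X\subseteq V(F)$, let $E_F(X)$ be the $r$-graph formed by the edges that meet $X$. Let $N_F[X]$ be its vertex set, and put $N_F(X)=N_F[X]\setminus X$. Subscripts are omitted when $F=H$.

We reduce from two NP-complete problems.
\begin{itemize}
\item \textsc{$(3,4)$-Sat} is the satisfiability problem for CNF formulas in which every clause has three distinct variables and every variable occurs in at most four clauses~\cite{Tovey}.
\item For a fixed $m\ge3$, an instance of \textsc{Exact $m$-Cover} is a family of $m$-element subsets of a ground set, with every element in at most three of them. The question is whether some subfamily partitions the ground set. Three-dimensional matching is NP-complete when every element occurs in at most three triples~\cite[problem SP1]{GJ}. Replacing every element of the third coordinate set by $m-2$ twins reduces it to \textsc{Exact $m$-Cover}.
\end{itemize}

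In Sections~\ref{sec:anchors}--\ref{sec:wires}, $r\ge3$ and $H$ is a connected $r$-graph with $n$ vertices and $m\ge3$ edges.

\section{Anchors}\label{sec:anchors}

\begin{definition}
Let $F$ be a copy of $H$. A \emph{search} in $F$ is a nonempty sequence $w_1,\dots,w_t$ of distinct vertices such that every $w_j$ with $j>1$ is adjacent to an earlier one and $N_F[\{w_1,\dots,w_t\}]\ne V(F)$. Its \emph{profile} is
\[(\deg_F w_1,\dots,\deg_F w_t,\infty).\]
A search is \emph{optimal} if its profile is lexicographically smallest among all searches in $F$.
\end{definition}

A search in $H$ exists unless $V(H)$ is a clique. Suppose that one exists. Among the optimal searches we fix one, with vertex set $W$, for which $V(H)\setminus N[W]$ has as many components as possible. Put
\[S=N(W),\qquad M=V(H)\setminus N[W].\]
The sets $W$, $S$ and $M$ are nonempty and partition $V(H)$.

\begin{definition}
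Let $G$ be an $r$-graph, and let $\varphi\colon W\cup S\to V(G)$ be an injection such that $E_G(\varphi(W))=\varphi(E(W))$. Then $\varphi(W)$ is an \emph{anchor} in $G$ with \emph{base} $\varphi(S)$.
\end{definition}

Thus the vertices of an anchor have exactly the edges that they have in $H$, while the vertices of its base may have arbitrary further edges. Part (b) of the next lemma uses a standard property of maximal connected non-dominating sets, which is related to the moplexes of Berry and Bordat~\cite{BB}.

\begin{lemma}\label{lem:anchor}
Let $W'$ be an anchor with base $S'$ in an $r$-graph $G$. In every $H$-decomposition of $G$, a single member $F$ contains all edges meeting $W'$. Moreover:
\begin{enumerate}
\item[(a)] $W'$ is the vertex set of an optimal search in $F$;
\item[(b)] in $F$, the set $S'$ is complete to $V(F)\setminus(W'\cup S')$;
\item[(c)] if $V(F)$ contains another anchor $W''$, disjoint from $W'\cup S'$, then the base of $W''$ is $S'$, and $S$ is complete to $W$ in $H$.
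\end{enumerate}
\end{lemma}

\begin{proof}
Let $(d_1,\dots,d_t,\infty)$ be the optimal profile, and let $w_1,\dots,w_t$ be the vertices of $W'$ in the order of the fixed search. Then $\deg_G w_j=d_j$. Let $F$ be a member containing $w_1$. We show by induction on $j$ that $F$ contains all edges of $G$ through $w_j$.

Suppose this holds for $w_1,\dots,w_{j-1}$. Then $w_j\in V(F)$, and each of $w_2,\dots,w_j$ is adjacent in $F$ to an earlier vertex. The set $N_F[\{w_1,\dots,w_j\}]$ lies in $W'\cup S'$, so it has fewer than $n$ vertices. Hence $w_1,\dots,w_j$ is a search in $F$, with profile $(d_1,\dots,d_{j-1},\deg_F w_j,\infty)$. Since $F\cong H$, optimality gives $\deg_F w_j\ge d_j$. This completes the induction and proves (a).

Let $u\in S'$. The sequence $w_1,\dots,w_t,u$ is not a search, as its profile would be smaller than the optimal one. So $N_F[W'\cup\{u\}]=V(F)$, which proves (b).

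In the situation of (c), part (b) shows that $S'$ is complete to $W''$. Thus $S'$ lies in $N_G(W'')$, which is the base of $W''$. Both bases have $|S|$ vertices, so they coincide. The anchor $W''$ is therefore complete to its base, and so $W$ is complete to $S$.
\qed
\end{proof}

Taking $G=H$ shows that $S$ is complete to $M$. We call $H$ \emph{pendant} if $V(H)$ is not a clique and $M$ contains a vertex of degree one. Otherwise $H$ is \emph{non-pendant}.

\section{Complexity of \Dec{H} for non-pendant hypergraphs}\label{sec:nonpendant}

In Subsection~\ref{subsec:facets} we prove that a partition problem for cliques in multipartite graphs is hard. Subsection~\ref{subsec:projection} turns its instances into $r$-graphs. In Subsection~\ref{subsec:induction} we use anchors to control the unintended copies of $H$.

\subsection{Reduction from satisfiability}\label{subsec:facets}

Fix $k\ge3$, and let $\Gamma$ be a graph properly colored by $[k]$. A \emph{block} is a clique on $k$ vertices. An \emph{$i$-facet} is a set obtained from a block by deleting its vertex of color $i$. The graph is \emph{balanced} if the number of $i$-facets does not depend on $i$. A \emph{solution} of $\Gamma$ is a set of blocks such that every facet lies in exactly one of them. As in Holyer's proof~\cite{Holyer}, truth values will be carried by gadgets with exactly two solutions.

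\begin{proposition}\label{prop:facets}
Given an instance $\Phi$ of \textsc{$(3,4)$-Sat}, one can construct in polynomial time a balanced $k$-colored graph $\Gamma$ that has a solution if and only if $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
Let $Q_q$ be the complete $k$-partite graph with $q$ vertices of each color. Its blocks are the points of $\mathbb Z_q^k$, and the blocks through a facet form an axis-parallel line. The solutions of $Q_2$ are the two parity classes of the $k$-dimensional cube.

In $Q_3$ consider the blocks
\[p_0=(0,1,0),\qquad p_1=(1,2,0),\qquad p_2=(2,0,1),\]
padded with zeros. Every solution contains a block $(t,0,\dots,0)$, which shares a facet with $p_t$. So no solution contains all of $p_0,p_1,p_2$. On the other hand, every hyperplane $\sum a_ix_i=a$ with all $a_i\ne0$ is a solution. Taking $(a_1,a_2,a_3)$ to be $(1,-1,1)$, $(1,1,-1)$ and $(1,1,1)$ gives solutions containing $\{p_0,p_1\}$, $\{p_0,p_2\}$ and $\{p_1,p_2\}$, respectively.

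\smallskip
\noindent\emph{Construction.}
Take a copy of $Q_2$ for every variable and a copy of $Q_3$ for every clause, all disjoint, and call them \emph{hubs}. In the hub of a variable, assign distinct even blocks to its positive occurrences and distinct odd blocks to its negative ones. This is possible since $2^{k-1}\ge4$. In the hub of a clause, assign $p_0,p_1,p_2$ to its literals. The assigned blocks are called \emph{ports}.

Let $L=3k$. For every occurrence, form $k$-sets $K_0,\dots,K_L$ as follows. The set $K_0$ is its port in the variable hub. The set $K_j$ arises from $K_{j-1}$ by replacing the vertices of colors $j,j+1,j+2$ (modulo $k$) with new vertices. Finally, $K_L$ is identified with the port in the clause hub, respecting colors. For $j\in[L]$, place a copy $O_j$ of $Q_2$ on $K_{j-1}\cup K_j$ and $k-3$ further new vertices. The hubs and the graphs $O_j$ are the \emph{gadgets}, and $\Gamma$ is their union.

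\smallskip
\noindent\emph{Blocks and facets of $\Gamma$.}
The gadgets are the nodes of a graph $T$, obtained from the incidence graph of $\Phi$ by subdividing every edge $L$ times. The girth of $T$ exceeds $12k$, and adjacent gadgets intersect exactly in one of the sets $K_j$. The gadgets containing a vertex $v$ induce a connected subgraph $T_v$ of diameter at most $2k$.

For the vertices $v$ of a clique of $\Gamma$, the graphs $T_v$ pairwise intersect. So they lie in a ball of radius $4k$ in $T$, and this ball induces a tree. Pairwise intersecting subtrees of a tree have a nonempty connected intersection. Hence every clique lies in a gadget, and the gadgets containing it form a connected subgraph of $T$.

Since $|K_{j-1}\cap K_j|=k-3$, no facet lies in both neighbors of $O_j$. We obtain the following description.
\begin{itemize}
\item A facet of $O_j$ contained in neither $K_{j-1}$ nor $K_j$ lies in no other gadget.
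\item For $0<j<L$, a facet of $K_j$ lies only in $O_j$ and $O_{j+1}$.
\item A facet of a hub lies only in the hub and in the neighboring gadgets whose ports contain it.
\end{itemize}
Every occurrence thus adds $L2^{k-1}-(L+1)$ new $i$-facets to those of the hubs, so $\Gamma$ is balanced.

Call the blocks of $O_j$ other than $K_{j-1}$ and $K_j$ \emph{inner}. In the cube, $K_{j-1}$ and $K_j$ are at distance three. So the inner blocks of one parity cover all facets of one of these two blocks and no facet of the other. They cover every remaining facet of $O_j$, and no facet is covered twice. If exactly these inner blocks are chosen, we say that $O_j$ \emph{points to} the block whose facets are covered.

\smallskip
\noindent\emph{Correctness.}
Suppose $\Phi$ has a satisfying assignment. In a variable hub choose the even blocks if the variable is true, and the odd blocks otherwise. For every clause select a true literal, and choose a solution of its hub containing the other two ports. For every occurrence, at least one of $K_0,K_L$ is now chosen. If $K_0$ is chosen, discard it and let every $O_j$ point to $K_{j-1}$. Otherwise discard $K_L$ and let every $O_j$ point to $K_j$. The result is a solution of $\Gamma$.

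Conversely, take a solution of $\Gamma$. Of two inner blocks of $O_j$ with a common facet, exactly one is chosen. For $k\ge3$ the cube remains connected after the deletion of two vertices, so $O_j$ points to $K_{j-1}$ or to $K_j$. The gadgets $O_j$ and $O_{j+1}$ cannot both point to $K_j$. Hence $O_1$ points to $K_0$ or $O_L$ points to $K_L$.

In every hub, the chosen blocks together with the ports that are pointed to form a solution of the hub. Declare a variable true if this solution is the even class. In a clause hub, some port is not pointed to. The variable port of the same occurrence is then pointed to, so the corresponding literal is true.
\qed
\end{proof}

\subsection{From blocks to copies of $H$}\label{subsec:projection}

\begin{definition}
An \emph{$H$-typed} $r$-graph is an $r$-graph $G$ with a map $\tau\colon V(G)\to V(H)$ that sends every edge onto an edge, such that all edges of $H$ are the images of equally many edges of $G$. Images under $\tau$ are called \emph{types}. A copy of $H$ in $G$ is \emph{transversal} if $\tau$ maps it isomorphically onto $H$.
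\end{definition}

Let $P_1,\dots,P_k$, with $k\ge3$, be a partition of $H$ into nonempty parts such that
\begin{equation}\label{eq:parts}
\text{no edge of $P_i$ is contained in $V(P_j)$ for $j\ne i$.}
\end{equation}
For $u\in V(H)$ put $J(u)=\{i\in[k]:u\notin V(P_i)\}$. By~\eqref{eq:parts},
\begin{equation}\label{eq:union}
\bigcup_{u\in e}J(u)=[k]\setminus\{i\}\qquad\text{for every }e\in P_i.
\end{equation}

Let $\Gamma$ be a balanced $k$-colored graph. For a block $K$ and $J\subseteq[k]$, let $K|_J$ be the set of vertices of $K$ with colors in $J$. Let $H_K$ be the image of $H$ under the map
\[u\mapsto(u,K|_{J(u)}),\]
and let $G_\Gamma$ be the union of all $H_K$. A vertex $(u,A)$ has type $u$, and we call $A$ its \emph{label}.

\begin{lemma}\label{lem:projection}
The $r$-graph $G_\Gamma$ is $H$-typed, and the following hold.
\begin{enumerate}
\item[(a)] A set $\mathcal K$ of blocks is a solution of $\Gamma$ if and only if the transversal copies $H_K$, $K\in\mathcal K$, decompose $G_\Gamma$.
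\item[(b)] Adjacent vertices of $G_\Gamma$ have different types, and the union of their labels is a clique of $\Gamma$.
\item[(c)] The only copy of $H$ in $G_\Gamma$ with all vertices in $V(H_K)$ is $H_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in P_i$. By~\eqref{eq:union}, the copies $H_K$ and $H_{K'}$ have the same edge of type $e$ exactly when $K$ and $K'$ have the same $i$-facet. So the edges of type $e$ correspond bijectively to the $i$-facets. This shows that $G_\Gamma$ is $H$-typed and proves (a). Part (b) holds because adjacent vertices lie in a common $H_K$. Finally, $V(H_K)$ has one vertex of each type, so it contains only one edge of each type. This gives (c).
\qed
\end{proof}

\subsection{The induction}\label{subsec:induction}

The types in the next statement are needed for the inductive step.

\begin{proposition}\label{prop:nonpendant}
Let $H$ be non-pendant. Given an instance $\Phi$ of \textsc{$(3,4)$-Sat}, one can construct in polynomial time an $H$-typed $r$-graph $G$ such that
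\begin{enumerate}
\item[(i)] if $\Phi$ is satisfiable, then $G$ decomposes into transversal copies of $H$;
\item[(ii)] if $G$ has any $H$-decomposition, then $\Phi$ is satisfiable.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$ and distinguish three cases. In the first two we choose a partition satisfying~\eqref{eq:parts} and put $G=G_\Gamma$, where $\Gamma$ comes from Proposition~\ref{prop:facets}. By Lemma~\ref{lem:projection}(a), it then suffices to show that every member of every $H$-decomposition of $G$ has the form $H_K$.

\smallskip
\noindent\emph{Case 1: $V(H)$ is a clique.}
Let every edge be a separate part. The vertices of a copy $F$ of $H$ in $G$ are pairwise adjacent. By Lemma~\ref{lem:projection}(b), they have all $n$ types and the union $K$ of their labels is a clique. By~\eqref{eq:union}, $K$ uses all colors, so it is a block. Thus $F=H_K$ by Lemma~\ref{lem:projection}(c).

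\smallskip
\noindent\emph{Case 2: $M$ has a component $B$ such that no edge of $E(B)$ contains $S$.}
Put $P_1=H\setminus E(B)$, and let every edge of $E(B)$ be a separate part. The vertices of $B$ have degree at least two, so $k\ge3$. We have $V(P_1)=V(H)\setminus B$, and~\eqref{eq:parts} follows. Put $U=V(H)\setminus(S\cup B)$. Then
\begin{itemize}
\item $J(u)=[k]\setminus\{1\}$ for every $u\in U$;
\item $\bigcup_{u\in S}J(u)=[k]\setminus\{1\}$, by the assumption of this case;
\item $1\in J(u)$ for every $u\in B$.
\end{itemize}
Let $A$ be a 1-facet. All copies $H_K$ with $K\supseteq A$ have the same vertices with types in $W$, $S$ and $U$. Denote these sets by $W_A$, $S_A$ and $U_A$. Every vertex of $U_A$ has label $A$, and the union of the labels in $S_A$ is $A$. The edges meeting $U_A$ form a copy of $E(U)$ on $U_A\cup S_A$. In particular, the sets $W_A$ are anchors with pairwise different bases $S_A$.

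Take an $H$-decomposition of $G$, and let $F_A$ be its member containing $W_A$. By Lemma~\ref{lem:anchor}(c), these members are distinct. The number of 1-facets is $|G|/m$, so there are no other members.

Put $M_A=V(F_A)\setminus(W_A\cup S_A)$. A vertex $(u,A')\in M_A$ is adjacent to all of $S_A$, by Lemma~\ref{lem:anchor}(b). So Lemma~\ref{lem:projection}(b) gives
\begin{equation}\label{eq:clique}
u\notin S\qquad\text{and}\qquad A\cup A'\text{ is a clique.}
\end{equation}
If $u\in U$, this forces $A'=A$. Hence the vertices of $U_A$ occur in no member other than $F_A$, and $F_A$ contains all edges meeting $U_A$.

It follows that $M_A$ consists of $U_A\setminus W_A$ and a set $B_A$ of $|B|$ vertices with types in $B$. No edge meets both sets. In $F_A$, the set $U_A\setminus W_A$ has one component fewer than $M$ has in $H$. By Lemma~\ref{lem:anchor}(a) and the choice of $W$, the set $M_A$ has at most as many components as $M$. Therefore $B_A$ is connected.

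Every label in $B_A$ contains a vertex of color 1. By Lemma~\ref{lem:projection}(b) and connectivity, this is always the same vertex $v$. By~\eqref{eq:clique}, $K=A\cup\{v\}$ is a block containing all labels of $F_A$. Thus $F_A=H_K$ by Lemma~\ref{lem:projection}(c).

\smallskip
\noindent\emph{Case 3: for every component $B$ of $M$, some edge of $E(B)$ contains $S$.}
Then $S$ is a clique and $|S|<r$. Choose a component $B$ with $|E(B)|$ maximum. Put $R=E(B)$, and fix $e\in R$ with $S\subseteq e$.

The $r$-graph $R$ is connected and has vertex set $B\cup S$. The vertices of $B$ have degree at least two in $R$, so $R\ne\{e\}$ and $B\not\subseteq e$. Every vertex of $S$ lies in $e$ and is adjacent to the vertices of $B\setminus e$. Hence $R$ has no vertex of degree one. Consequently $3\le|R|<m$ and $R$ is non-pendant.

Let $G_0$ be the $R$-typed $r$-graph that the induction hypothesis gives for $\Phi$, and let it have $N$ edges of each type. Put $U=V(H)\setminus V(R)$. Every edge of $H\setminus R$ lies in $U\cup S$ and meets $U$. For every edge $g\in G_0$ of type $e$, let $S_g\subseteq g$ consist of its vertices with types in $S$. Add a set $U_g$ of \emph{new} vertices and a copy of $H\setminus R$ on $U_g\cup S_g$, respecting the types. This defines an $H$-typed $r$-graph $G$. Each set $U_g$ contains an anchor $W_g$ with base $S_g$. A transversal copy of $R$ through $g$ extends by the edges meeting $U_g$ to a transversal copy of $H$, which proves (i).

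For (ii), let $\mathcal F$ be an $H$-decomposition of $G$. It has $N$ members. Let $\mathcal C$ be the set of components of $M$, with $W$ added if $S$ is complete to $W$. We first show that every $F\in\mathcal F$ has the following property.
\begin{quote}
$(*)$ There are a set $S_F\subseteq V(F)\cap V(G_0)$ of size $|S|$ and distinct components $X_C$, $C\in\mathcal C$, of $V(F)\setminus S_F$ in $F$, such that $X_C$ is complete to $S_F$ and $E_F(X_C)\cong E(C)$. If $W\notin\mathcal C$, then no $X_C$ is one of the anchors $W_g$.
\end{quote}

Suppose $W\in\mathcal C$. Then every vertex of $S$ has $n-1$ neighbors in $H$, while a new vertex has fewer than $n-1$ neighbors in $G$. So the images of $S$ and of the sets $C$ under an isomorphism $H\to F$ satisfy $(*)$.

Suppose $W\notin\mathcal C$. By Lemma~\ref{lem:anchor}(c), every member contains at most one of the $N$ anchors $W_g$, and hence exactly one. Let $F$ contain $W_g$. Put $S_F=S_g$ and $M_F=V(F)\setminus(W_g\cup S_g)$. Call a vertex of $H$ or $F$ \emph{large} if it has at least $|S|+|M|$ neighbors there. All vertices of $S$ are large, and no vertex of $M$ or $M_F$ is. A vertex of $W_g$ is large in $F$ exactly when its type is large in $H$. Since $F$ and $H$ have equally many large vertices, all vertices of $S_F$ are large.

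Let $X$ range over the components of the set of vertices that are not large. The multiset of isomorphism types of the $r$-graphs $E(X)$ in $H$ equals the corresponding multiset for $F$. The components inside $W$ and those inside $W_g$ contribute the same types. The remaining ones are the components of $M$ and of $M_F$, so these contribute the same types as well. Together with Lemma~\ref{lem:anchor}(b), this proves $(*)$.

Let $\nu$ be the number of $C\in\mathcal C$ with $E(C)\cong R$. Property $(*)$ gives $\nu N$ pairwise edge-disjoint copies of $R$ of the form $E_F(X)$. If $X$ has no new vertex, then $E_F(X)\subseteq G_0$.

Suppose instead that $X$ meets $U_g$. A vertex of $U_g$ has no neighbor in $V(G_0)\setminus S_g$, so $S_F=S_g$. Hence $X$ lies in a component $C_g$ of $U_g$, which is a copy of a component $C$ of $U$. If $C$ is a component of $M$, the maximality of $|R|$ gives $E_F(X)=E_G(C_g)$. If $C=W$, then $X=W_g$ by Lemma~\ref{lem:anchor}, so again $E_F(X)=E_G(C_g)$, and $W\in\mathcal C$ by $(*)$. In both situations $C\in\mathcal C\setminus\{B\}$ and $E(C)\cong R$. So at most $(\nu-1)N$ of our copies contain new vertices.

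At least $N$ of them therefore lie in $G_0$. As $|G_0|=N|R|$, they form an $R$-decomposition of $G_0$, and $\Phi$ is satisfiable.
\qed
\end{proof}

\section{Pendant hypergraphs and wires}\label{sec:wires}

Let $H$ be pendant. Fix a vertex $y\in M$ of degree one. Let $e$ be its edge, let $B$ be its component in $M$, and put $U=V(H)\setminus(S\cup B)$. Since $S$ is complete to $M$, we have $S\subseteq e\subseteq S\cup B$. Fix $z\in S$, and put $P=H\setminus\{e\}$.

To \emph{hang} $P$ on a set $f$ of $r-1$ vertices means to add a copy of $P$ in which $e\setminus\{y\}$ is mapped bijectively onto $f$ and $V(H)\setminus e$ is mapped to new vertices. Every added edge has a new vertex. Together with any previously present edge containing $f$, the added edges form a copy of $H$. Offering two such edges amounts to duplicating $y$, as in the gadgets of Kirkpatrick and Hell~\cite{KH}. We chain these choices so that the set $f$ gradually changes.

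\begin{definition}\label{def:wire}
Let $\ell=2r$. Take distinct vertices $z_0,\dots,z_{\ell+1}$ and $v_1,\dots,v_{\ell+r-2}$, and put $C_j=\{v_{j+1},\dots,v_{j+r-2}\}$. A \emph{wire} consists of the edges
\[b_j=C_j\cup\{z_j,z_{j+1}\}\quad(0\le j\le\ell),\qquad a_j=C_{j-1}\cup C_j\cup\{z_j\}\quad(1\le j\le\ell),\]
and, for every $j\in[\ell]$, of copies $P'_j$ and $P''_j$ of $P$ hung on $C_{j-1}\cup\{z_j\}$ and $C_j\cup\{z_j\}$, respectively. In both copies $z$ is mapped to $z_j$. We write $U'_j$ and $U''_j$ for their copies of $U$. Two further rules apply.
\begin{itemize}
\item If $|S|\ge2$, then in $P'_j$ some vertex of $S$ is mapped to $v_j$.
\item If $S=\{z\}$, the vertex $z$ is adjacent to all of $W$, and $|U|=|B|$, then one vertex of $U'_j$ is identified with one vertex of $U''_j$.
\end{itemize}
The $j$-th \emph{cell} is $\{b_{j-1},a_j,b_j\}\cup P'_j\cup P''_j$.
\end{definition}

The second rule identifies no edges, because there every edge meeting $U$ has at least $r-1\ge2$ vertices in $U$. So every cell has $2m+1$ edges. If $b_\ell$ is deleted, the wire decomposes into the copies $P'_j\cup\{b_{j-1}\}$ and $P''_j\cup\{a_j\}$ of $H$. If $b_0$ is deleted, it decomposes into the copies $P'_j\cup\{a_j\}$ and $P''_j\cup\{b_j\}$.

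\begin{lemma}\label{lem:wire}
Suppose $G$ contains a wire that meets the other edges of $G$ only in vertices of $b_0\cup b_\ell$. Then, for $2\le j\le\ell-1$, every $H$-decomposition of $G$ has two members contained in the $j$-th cell.
\end{lemma}

\begin{proof}
Let $D$ be the vertex set of the cell. It consists of $z_{j-1},z_j,z_{j+1}$, of $v_j,\dots,v_{j+r-2}$, and of the new vertices of $P'_j$ and $P''_j$. All neighbors of $z_j$ lie in $D$. The only edges of the wire inside $D$ are those of the cell. Moreover, $D$ meets at most one of $b_0,b_\ell$, and in fewer than $r$ vertices. So no other edge of $G$ lies inside $D$, and it suffices to find two members with all vertices in $D$.

\smallskip
\noindent\emph{Case 1: $|S|\ge2$, or $S$ is not complete to $W$.}
The copies of $W$ in $P'_j$ and $P''_j$ are anchors whose bases contain $z_j$. If $|S|\ge2$, the bases differ, since only the first contains $v_j$. By Lemma~\ref{lem:anchor}(c), the two anchors lie in different members. By Lemma~\ref{lem:anchor}(b), every vertex of such a member belongs to its anchor, belongs to the base, or is adjacent to $z_j$. So both members have all vertices in $D$.

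\smallskip
\noindent\emph{Case 2: $S=\{z\}$ and $z$ is adjacent to all of $W$.}
Now $z$ has $n-1$ neighbors in $H$. Put $X=U'_j\cup U''_j$, and note that $N_G(X)=\{z_j\}$. Every vertex of $X$ has fewer than $n-1$ neighbors in $G$. This includes the identified vertex, if there is one, which has at most $2|U|-1=n-2$ neighbors. So if a member $F$ meets $X$, every isomorphism $H\to F$ sends $z$ to $z_j$. In particular, $V(F)\subseteq D$.

Suppose only one member $F$ meets $X$. Then $F$ contains all edges meeting $X$, and $X$ is a union of components of $V(F)\setminus\{z_j\}$. Let $U$ have $t\ge1$ components. Then $V(F)\setminus\{z_j\}$ has $t+1$ components, each with at least $r-1\ge2$ vertices. If $|U|=|B|$, then $|X|=n-2$, which leaves a component with one vertex. If $|U|\ne|B|$, then $X$ has $2t$ components. This forces $t=1$ and $X=V(F)\setminus\{z_j\}$, so $2|U|=n-1=|U|+|B|$. Both alternatives are contradictory, so at least two members meet $X$.
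\qed
\end{proof}

We need no information about the copies of $H$ at the places where wires meet, because counting edges modulo $m$ is enough. Divisibility is used in a similar way to make the terminals of a gadget agree in hardness proofs for graph covers~\cite{BFJKR}.

\begin{proposition}\label{prop:pendant}
If $H$ is pendant, then \Dec{H} is NP-hard.
\end{proposition}

\begin{proof}
Take an instance of \textsc{Exact $m$-Cover}. For every set $T$ take a copy $H_T$ of $H$, and index its edges by the elements of $T$. For every element $x$ take an edge $g_x$. All these objects are vertex-disjoint. Whenever $x\in T$, add a wire in which $b_0$ is the edge of $H_T$ indexed by $x$, the edge $b_\ell$ is $g_x$, and all other vertices are new. Call the resulting $r$-graph $G$.

Suppose there is an exact cover. For every set $T$ in the cover, use the copy $H_T$ and decompose each of its wires without $b_0$. For every other set, decompose each of its wires without $b_\ell$. This is an $H$-decomposition of $G$.

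Conversely, take an $H$-decomposition of $G$. The cells $2,\dots,\ell-1$ of a wire have $2m(\ell-2)+1$ edges in total. Different cells share at most one edge, so Lemma~\ref{lem:wire} gives $2(\ell-2)$ distinct members inside these cells. They leave exactly one edge of these cells uncovered, which we call the \emph{spare edge} of the wire. Delete these members for all wires. The remaining $r$-graph $G'$ still has an $H$-decomposition. As $H$ is connected, the number of edges in each component of $G'$ is divisible by $m$.

Let $G_T$ consist of $H_T$ and the first cells of its wires, without their edges $b_1$. Let $G_x$ consist of $g_x$ and the last cells of its wires, without their edges $b_{\ell-1}$. These $r$-graphs are pairwise vertex-disjoint, and $G'$ consists of them and the spare edges. In the wire between $T$ and $x$, the $j$-th cell can meet $G_T$ only if $j\le r-1$, and it can meet $G_x$ only if $j\ge r+2$. The spare edge cannot form a component of $G'$ by itself. So it meets exactly one of $G_T$ and $G_x$, and we say that it \emph{goes to} $T$ or to $x$ accordingly.

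Each $G_T$ and each $G_x$, together with the spare edges going to it, is a union of components of $G'$. We have $|G_T|=m+m(2m-1)\equiv0\pmod m$. Hence either all or none of the $m$ spare edges on the wires of $T$ go to $T$. Select $T$ in the former case.

Let $x$ lie in $d\le3$ sets, of which $s$ are selected. Then $d-s$ spare edges go to $x$, so
\[0\equiv1+d(2m-1)+(d-s)\equiv1-s\pmod m.\]
Since $0\le s\le3\le m$, we get $s=1$. The selected sets form an exact cover.
\qed
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

From now on $H$ may be disconnected. We first finish the hardness proof and then turn to the algorithm.

\subsection{Hypergraphs with a large component}

\begin{proof}[of Theorem~\ref{thm:hard}]
The problem belongs to NP, since $H$ is fixed. Let $H_0$ be a component of $H$ with the most edges. By Propositions~\ref{prop:nonpendant} and~\ref{prop:pendant}, \Dec{H_0} is NP-hard. Let $G_0$ be an instance of it. We may assume that $|G_0|=N|H_0|$ for an integer $N$, as otherwise the answer is negative. Let $G$ be the disjoint union of $G_0$ and $N$ copies of $H\setminus H_0$. An $H_0$-decomposition of $G_0$ extends to an $H$-decomposition of $G$.

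Conversely, let $H$ have $\nu$ components isomorphic to $H_0$. An $H$-decomposition of $G$ gives $\nu N$ edge-disjoint copies of $H_0$. By the choice of $H_0$, each of them lies in $G_0$ or equals one of the added components. At most $(\nu-1)N$ are of the second kind, so the others decompose $G_0$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:connected}]
For $|H|\ge3$ apply Theorem~\ref{thm:hard} if $r\ge3$, and the theorem of Dor and Tarsi~\cite{DT} if $r=2$. For $|H|=1$ every input is decomposable. For $|H|=2$, form a graph whose vertices are the edges of $G$, with two of them adjacent if they form a copy of $H$. The $H$-decompositions of $G$ are the perfect matchings of this graph, and their existence can be tested in polynomial time~\cite{Edmonds}.
\qed
\end{proof}

\subsection{Hypergraphs with small components}

Let $H$ have $n$ vertices and components $H_1,\dots,H_c$, each with at most two edges. Partitioning $G$ into copies of the components is a matching problem. The difficulty is that these pieces must then be combined into copies of $H$, and the pieces of one copy must be vertex-disjoint. We replace this requirement by bounds on how often each vertex is used.

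Put $\lambda=4rc$. A family $\mathcal A$ of sets, with repetitions allowed, is \emph{spread around} $Z$ if every member contains $Z$ and every element outside $Z$ lies in at most $|\mathcal A|/\lambda$ members. The next proof follows that of the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}.

\begin{lemma}\label{lem:spread}
For every $p$ there is $f(p)$ such that every finite family of $p$-element sets can be partitioned into at most $f(p)$ families, each spread around some set.
\end{lemma}

\begin{proof}
Take $f(0)=1$. For $p>0$, remove a maximal subfamily that is spread around $\emptyset$; it may be empty. The rest has no $\lambda$ pairwise disjoint members, since they could be added to this subfamily. So some set of at most $p\lambda$ elements meets all remaining members. Assign every remaining member to one such element that it contains. In each of the resulting groups, delete the common element, apply induction, and restore the element. Thus $f(p)=1+p\lambda f(p-1)$ suffices.
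\qed
\end{proof}

Let $G$ be a nonempty input. A \emph{scheme} consists of an integer $t\le f(n)$, positive integers $N_1,\dots,N_t\le|G|$, and sets $Z_{j,i}\subseteq V(G)$ of size at most $2r$, for $j\in[t]$ and $i\in[c]$. For each fixed $j$, the sets $Z_{j,i}$ must be pairwise disjoint. There are polynomially many schemes.

The pairs $(j,i)$ are called \emph{tags}. An $r$-graph $A\subseteq G$ \emph{fits} the tag $(j,i)$ if
\[A\cong H_i\qquad\text{and}\qquad V(A)\cap(Z_{j,1}\cup\dots\cup Z_{j,c})=Z_{j,i}.\]
A \emph{realization} of the scheme is a partition of $G$ into pieces, each carrying a tag that it fits, in which the tag $(j,i)$ is used exactly $N_j$ times. For a tag $\alpha=(j,i)$ and a vertex $v\notin Z_\alpha$, the pair $(v,\alpha)$ is \emph{overloaded} if $v$ lies in more than $N_j/\lambda$ pieces tagged $\alpha$.

\begin{lemma}\label{lem:scheme}
The $r$-graph $G$ has an $H$-decomposition if and only if some scheme has a realization with no overloaded pair.
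\end{lemma}

\begin{proof}
Take an $H$-decomposition. Write each member $F$ as a disjoint union of pieces $F_i\cong H_i$, and encode it by the $n$-element set $\{(v,i):i\in[c],\ v\in V(F_i)\}$. Apply Lemma~\ref{lem:spread} and discard empty families. Let the $j$-th family have $N_j$ members and be spread around $Z_j$. Put $Z_{j,i}=\{v:(v,i)\in Z_j\}$, and give the tag $(j,i)$ to $F_i$ for every $F$ in this family. This is a realization with no overloaded pair.

Conversely, take such a realization and fix $j$. Suppose that the pieces tagged $(j,1),\dots,(j,i-1)$ have been arranged into $N_j$ groups, each consisting of vertex-disjoint pieces, one with each tag. A group has at most $2rc$ vertices, none of them in $Z_{j,i}$. So it meets at most $2rcN_j/\lambda=N_j/2$ pieces tagged $(j,i)$. A piece tagged $(j,i)$ has at most $2r$ vertices, none of them in $Z_{j,i'}$ for $i'<i$. So it also meets at most $N_j/2$ groups.

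The bipartite graph joining groups to the pieces disjoint from them has $N_j$ vertices on each side and minimum degree at least $N_j/2$. By Hall's theorem it has a perfect matching, which extends the groups. When $i=c$ is reached, the groups are copies of $H$.
\qed
\end{proof}

We test for such a realization by the determinant method for matchings~\cite{Lovasz}, with extra variables for counting. We use the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}: a nonzero polynomial of degree at most $d$ over a field with $q$ elements vanishes at a uniformly random point with probability at most $d/q$.

\begin{proof}[of Theorem~\ref{thm:easy}]
Fix a scheme. Pieces have at most $2r$ vertices, so a realization has at most $2r\lambda$ overloaded pairs for each tag. In total it has at most $b=2r\lambda cf(n)$ of them, which is a constant.

Let $Y$ be a set of at most $b$ pairs $(v,\alpha)$ with $v\notin Z_\alpha$. We work in characteristic two. For $A\subseteq G$ with one or two edges, put
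\[w(A)=\sum_{\alpha:\ A\text{ fits }\alpha}x_{A,\alpha}\;y_\alpha\prod_{v\in V(A):\ (v,\alpha)\in Y}u_{v,\alpha},\]
where the $x_{A,\alpha}$, $y_\alpha$ and $u_{v,\alpha}$ are variables. Let $D_Y$ be the symmetric matrix indexed by the edges of $G$, with diagonal entries $w(\{g\})^2$ and off-diagonal entries $w(\{g,g'\})$. In the expansion of its determinant, a permutation that is not an involution cancels with its inverse. Hence
\[\det D_Y=\sum_{\mathcal P}\prod_{A\in\mathcal P}w(A)^2,\]
where $\mathcal P$ ranges over the partitions of $G$ into sets of one or two edges. Squaring is additive in characteristic two, so the expansion has one monomial for every partition with a choice of fitting tags.

View $\det D_Y$ as a polynomial in the variables $y$ and $u$. Let $\Psi_Y(x)$ be the sum of the coefficients of those monomials in which every $y_{(j,i)}$ has exponent $2N_j$ and every $u_{v,(j,i)}$ with $(v,(j,i))\in Y$ has exponent greater than $2N_j/\lambda$. Then $\Psi_Y$ is the sum of the monomials $\prod x_{A,\alpha}^2$ of the realizations in which all pairs of $Y$ are overloaded.

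Put $\Psi=\sum_Y\Psi_Y$, where $Y=\emptyset$ is included. A realization with $s$ overloaded pairs is counted $2^s$ times, so it survives exactly when $s=0$. Different realizations have different monomials. Thus $\Psi\ne0$ if and only if the scheme has a realization with no overloaded pair.

The degree of $\Psi$ is at most $2|G|$. Choose the values of the variables $x$ uniformly at random from a field of characteristic two with between $4|G|$ and $8|G|$ elements. Each $\det D_Y$ becomes a polynomial in a constant number of variables, of degree at most $2|G|$ in each. It can be computed by interpolation in polynomial time. There are polynomially many sets $Y$, so $\Psi$ can be evaluated in polynomial time.

The algorithm does this for every scheme and accepts if some value is nonzero. By Lemma~\ref{lem:scheme}, it never accepts an input without an $H$-decomposition. By the Schwartz--Zippel lemma, it accepts every other input with probability at least $1/2$.
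\qed
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For every uniformity, the hard cases of \Dec{H} are described by the same condition as for graphs: some component of $H$ has at least three edges. For disconnected $H$ with smaller components our algorithm is randomized. The algorithms of Bry\'s and Lonc~\cite{BL} for $r=2$ are deterministic, and we do not know whether randomness can be avoided for $r\ge3$.

It would also be interesting to classify decompositions of directed or edge-colored hypergraphs. The boundary is different there. For example, a digraph without parallel arcs decomposes into out-stars with three arcs exactly when all its out-degrees are divisible by three.

\end{document}
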